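\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,tikz,fullpage}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{obs}[equation]{Observation}
\newtheorem{prob}[equation]{Problem}

\newcommand{\cell}[2]{\langle #1,#2\rangle}
\newcommand{\seeds}[2]{\foreach \j in {#2} \fill[gray] (\j,#1) rectangle +(1,1);}
\newcommand{\stage}[3]{\foreach \j in {#3} \node at (\j+0.5,#2+0.5) {\small #1};}

\title{A Short Proof of the Extremal Bound for Three-Neighbour Bootstrap Percolation in Dimension Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dukes, Noel and Romer proved that, for $a,b,c\geq11$, the smallest percolating set for the $3$-neighbour bootstrap process in the $a\times b\times c$ grid has $\left\lceil\frac{ab+ac+bc}{3}\right\rceil$ vertices. Their proof combines nine infinite families of constructions with sporadic examples, several of which were found by computer. We give a short, self-contained proof that can be checked by hand. The idea is to run the induction on grids in which the three lines through one corner may stay healthy. Such grids can be lengthened by a single periodic pattern, and the starting cases come from checkerboards.
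\end{abstract}

\section{Introduction}

Bootstrap percolation goes back to the work of Chalupa, Leath and Reich~\cite{CLR} on magnetic systems. Fix a graph $G$ and an integer $r\geq1$, and declare the vertices of a set $A_0$ to be \emph{infected} and all others \emph{healthy}. In the \emph{$r$-neighbour process}, a healthy vertex with $r$ or more infected neighbours becomes infected, and this is repeated for as long as possible. The final infected set does not depend on the order of the infections. It is called the \emph{closure} of $A_0$ and is written $[A_0]$. If $[A_0]=V(G)$, then $A_0$ \emph{percolates}.

Write $[n]:=\{1,\dots,n\}$. The \emph{grid} $[a_1]\times\cdots\times[a_d]$ is the graph in which two points are adjacent when they are at distance one. Let $m(a_1,\dots,a_d;r)$ be the least size of a percolating set for the $r$-neighbour process in this grid. Balogh and Bollob\'as~\cite{BB} determined this quantity for $r=2$, and Morrison and Noel~\cite{MN} determined it for $r=3$ in the hypercube. When $r=d$, a surface area argument gives a lower bound~\cite{Pete,BP}, which is attained when all sides are equal~\cite{Winkler,PS}. Unequal sides are harder to handle. The subject of this paper is the following theorem.

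\begin{thm}[Dukes, Noel and Romer~{\cite[Theorem~1.6]{DNR}}]
\label{thm:main}
For all integers $a,b,c\geq11$,
\[m(a,b,c;3)=\left\lceil\frac{ab+ac+bc}{3}\right\rceil.\]
\end{thm}

The proof in~\cite{DNR} builds nine infinite families of percolating sets in grids of thickness two or three, many of them by folding planar shapes. These are combined with sporadic examples, several found by computer, in a recursion that is worked out separately for thickness five, six and seven. Dolphin and Dukes~\cite{DD} later replaced $11$ by $7$. Their argument builds on~\cite{DNR} and adds further families and computer-generated examples.

We give a short proof of Theorem~\ref{thm:main} which uses no computer search and assumes no earlier result. The new ingredient is the induction hypothesis. A fully infected grid is awkward to enlarge: the next layer must contain an initially infected vertex, and the edge joining that vertex to the old grid is wasted. We therefore save one vertex and allow the three lines through a corner to stay healthy. Provided that the cross-section has sides of equal parity and is not $2\times2$, six layers can be added to such a grid without waste, returning it to the same state. It can also be completed, either with one vertex or with three more layers. This reduces the theorem to ten small grids.

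Several tools are adapted from~\cite{DNR}. Lemma~\ref{lem:blocks} is their four-block recursion~\cite[Corollary~6.2]{DNR} with three healthy lines carried along, and Corollary~\ref{cor:add3} follows~\cite[Lemma~6.4]{DNR}. The patterns in Section~\ref{sec:lengthen} consist of zigzags separated by nearly empty rows, as in~\cite[Section~4]{DNR}. The idea of wrapping planar patterns around a grid and then filling the interior comes from~\cite[Section~5]{DNR}.

Section~\ref{sec:prelims} contains the lower bound and the induction hypothesis. Section~\ref{sec:checker} supplies the starting constructions, and Section~\ref{sec:lengthen} shows how to add layers. We prove Theorem~\ref{thm:main} in Section~\ref{sec:recursion} and close with some remarks in Section~\ref{sec:concl}.

\section{Preliminaries}
\label{sec:prelims}

From now on $r=3$, and we write $\sigma(a,b,c):=ab+ac+bc$. We start with the standard lower bound; see, e.g.,~\cite[Proposition~2.2]{DNR}.

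\begin{prop}
\label{prop:lower}
For all $a,b,c\geq1$, we have $m(a,b,c;3)\geq\lceil\sigma(a,b,c)/3\rceil$.
\end{prop}

\begin{proof}
Suppose that $A_0$ percolates. Assign to each vertex outside $A_0$ three edges joining it to vertices infected before it. No edge is assigned twice, and the grid has $3abc-\sigma(a,b,c)$ edges. Hence $3(abc-|A_0|)\leq 3abc-\sigma(a,b,c)$.
\end{proof}

Following~\cite{DNR}, we call $(a,b,c)$ \emph{optimal} if equality holds in Proposition~\ref{prop:lower}, and \emph{perfect} if, in addition, $3$ divides $\sigma(a,b,c)$.

Now let $a,b,c\geq2$. The \emph{trimmed grid} $T(a,b,c)$ is the set of vertices $(x,y,z)$ of $[a]\times[b]\times[c]$ for which at most one of the equalities $x=a$, $y=b$, $z=c$ holds. Its complement consists of the corner $(a,b,c)$ and the three paths
\[[a-1]\times\{b\}\times\{c\},\qquad \{a\}\times[b-1]\times\{c\},\qquad \{a\}\times\{b\}\times[c-1],\]
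which we call \emph{spokes}. A triple $(a,b,c)$ is \emph{extendable} if $a,b,c\geq2$ and there is a set $A_0\subseteq[a]\times[b]\times[c]$ such that
\[|A_0|\leq\left\lceil\frac{\sigma(a,b,c)}{3}\right\rceil-1\qquad\text{and}\qquad T(a,b,c)\subseteq[A_0].\]
We call such a set a \emph{witness}. Being optimal, perfect or extendable does not depend on the order of $a,b,c$.

Each vertex of a spoke has two neighbours in $T(a,b,c)$, obtained by lowering one of its two maximal coordinates. This gives the following fact, which also holds inside any larger grid.

\begin{obs}
\label{obs:spoke}
If $T(a,b,c)$ is infected and an end of a spoke has an infected neighbour outside $T(a,b,c)$, then the whole spoke becomes infected.
\end{obs}

\begin{cor}
\label{cor:optimal}
Every extendable triple is optimal.
\end{cor}

\begin{proof}
Add the corner $(a,b,c)$ to a witness. It is adjacent to an end of each spoke, so the resulting set percolates.
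\end{proof}

The next lemma fills solid regions. Let $e_1,e_2,e_3$ be the standard basis vectors.

\begin{lem}
\label{lem:sweep}
Let $A_0$ and $U$ be subsets of a $3$-dimensional grid and let $\varepsilon\in\{-1,1\}^3$. If $v+\varepsilon_ie_i\in U\cup[A_0]$ for all $v\in U$ and $i\in[3]$, then $U\subseteq[A_0]$.
\end{lem}

\begin{proof}
If not, choose $v\in U\setminus[A_0]$ with $\varepsilon\cdot v$ as large as possible. Its three neighbours $v+\varepsilon_ie_i$ all lie in $[A_0]$, so $v\in[A_0]$, a contradiction.
\end{proof}

\begin{cor}
\label{cor:faces}
Let $a,b,c\geq2$. Suppose that $[A_0]$ contains every vertex of $[a]\times[b]\times[c]$ having a coordinate equal to $1$, except possibly $(1,b,c)$, $(a,1,c)$ and $(a,b,1)$. Then $T(a,b,c)\subseteq[A_0]$.
\end{cor}

\begin{proof}
The three exceptions lie outside $T(a,b,c)$. Let $U$ be the set of vertices of $T(a,b,c)$ with no coordinate equal to $1$. Lowering a coordinate of such a vertex gives another vertex of $T(a,b,c)$, so Lemma~\ref{lem:sweep} applies with $\varepsilon=(-1,-1,-1)$.
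\end{proof}

\section{Checkerboards in Thin Grids}
\label{sec:checker}

Our starting constructions rest on one fact. In a rectangle with both sides at least two, infect one colour class of the checkerboard colouring. Then every other vertex, unless it is a corner, has at least three infected neighbours. The planar patterns in the first lemma are well known; see~\cite{BBLN,HH} for much more on narrow and square planar grids.

\begin{lem}
\label{lem:flat}
The triples $(1,1,3)$, $(1,3,3)$ and $(1,5,n)$, for odd $n\geq3$, are optimal.
\end{lem}

\begin{proof}
For $(1,1,3)$, infect all $3=\lceil7/3\rceil$ vertices. For $(1,3,3)$, infect the four corners and the centre, which gives $5=15/3$ vertices.

In $[5]\times[n]$, infect $(3,1)$ and $(3,n)$, together with every $(i,j)$ such that $i\neq3$ and $i+j$ is even. This uses $2n+2=\lceil(6n+5)/3\rceil$ vertices. Each remaining vertex outside row $3$ has three infected neighbours. After these are infected, row $3$ fills from left to right.
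\end{proof}

\begin{lem}
\label{lem:checker}
The triples $(2,2,2)$, $(3,5,5)$ and $(3,3,n)$, for odd $n\geq3$, are extendable.
\end{lem}

\begin{proof}
The set $T(2,2,2)$ consists of $(1,1,1)$ and its three neighbours. These neighbours form a witness, since $3=12/3-1$.

Now let $a,b,c\geq3$ be odd. Let $A_0$ consist of $(1,1,1)$, $(2,2,2)$ and all vertices which have an even coordinate sum and exactly one coordinate equal to $1$. Then
\[|A_0|=2+\frac{(a-1)(b-1)+(a-1)(c-1)+(b-1)(c-1)}{2}.\]
The set $A_0$ meets the rectangle $\{2,\dots,a\}\times\{2,\dots,b\}\times\{1\}$ in a colour class, and the only corners of the rectangle that it misses are $(2,2,1)$ and $(a,b,1)$. The first of these has $(2,2,2)$ as a third infected neighbour. So the whole rectangle becomes infected, except possibly $(a,b,1)$. The same holds for the corresponding rectangles in the planes $y=1$ and $x=1$.

Next, for $x=2,\dots,a$ in turn, the vertex $(x,1,1)$ is infected by $(x-1,1,1)$, $(x,2,1)$ and $(x,1,2)$. The other two lines through $(1,1,1)$ fill in the same way. Corollary~\ref{cor:faces} now gives $T(a,b,c)\subseteq[A_0]$.

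For $(3,3,n)$ we have $|A_0|=2n+2=(6n+9)/3-1$, and for $(3,5,5)$ we have $|A_0|=18=\lceil55/3\rceil-1$. In both cases $A_0$ is a witness.
\end{proof}

\section{Lengthening a Grid}
\label{sec:lengthen}

Both lemmas of this section add layers to an extendable grid by infecting a planar pattern on two adjacent side faces. We use the same notation in both proofs. Given $b\equiv c\bmod2$, set $L:=b+c-1$, which is odd. We choose a path $p_1,\dots,p_L$ from $(b,1)$ to $(1,c)$ along two sides of $[b]\times[c]$ and, for $p_j=(y,z)$, write
\[\cell{i}{j}:=(a+i,y,z).\]
We say that this vertex is in \emph{row} $i$ and \emph{column} $j$. Row $0$ lies in the last layer of the old grid. The vertex $\cell{i}{j}$ is adjacent to $\cell{i\pm1}{j}$ and $\cell{i}{j\pm1}$ whenever these exist. The vertices $\cell{0}{1}=(a,b,1)$ and $\cell{0}{L}=(a,1,c)$ are ends of spokes of the old grid.

\begin{figure}[htbp]
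\begin{center}
\begin{tikzpicture}[scale=0.55]
\begin{scope}
\seeds{1}{1,7}\seeds{2}{2,4,6}\seeds{3}{1,3,5,7}
\draw (1,0) grid (8,4);
\stage{1}{2}{1,3,5,7}\stage{1}{3}{2,4,6}
\stage{2}{0}{1,2,3,5,6,7}\stage{3}{1}{2,3,4,5,6}\stage{4}{0}{4}
\foreach \i in {0,...,3} \node at (0.5,\i+0.5) {\tiny \i};
\foreach \j in {1,...,7} \node at (\j+0.5,-0.4) {\tiny \j};
\node at (4.5,-1.5) {(a)};
\end{scope}
\begin{scope}[xshift=11cm,yshift=-1cm]
\seeds{1}{1,9}\seeds{2}{2,4,6,8}\seeds{3}{1,5,7,9}
\seeds{4}{2,4}\seeds{5}{1,5,7,9}\seeds{6}{2,4,6,8}
\draw (1,1) grid (10,7);
\stage{1}{2}{1,5,7,9}\stage{1}{3}{2,4,6,8}\stage{1}{5}{2,4,6,8}\stage{1}{6}{5,7}
\stage{2}{1}{2,4,5,6,7,8}\stage{2}{4}{1,5,6,7,8,9}
\foreach \i in {1,...,6} {\node at (3.5,\i+0.5) {\small 3}; \node at (0.5,\i+0.5) {\tiny \i};}
\foreach \j in {1,...,9} \node at (\j+0.5,0.6) {\tiny \j};
\node at (5.5,-0.5) {(b)};
\end{scope}
\end{tikzpicture}
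\end{center}
\caption{The patterns used in (a) Lemma~\ref{lem:three}, for $b=c=4$, and (b) Lemma~\ref{lem:six}, for $L=9$. Grey cells form the set $B$. Other cells are labelled by the stage of the proof at which they are infected.}
\label{fig:strips}
\end{figure}

The first lemma completes the infection while adding three layers.

\begin{lem}
\label{lem:three}
If $(a,b,c)$ is extendable and $b\equiv c\bmod2$, then $(a+3,b,c)$ is optimal.
\end{lem}

\begin{proof}
Take the path which runs from $(b,1)$ to $p_c=(b,c)$ and then to $(1,c)$. Row $0$ then consists of two spokes and the corner $\cell{0}{c}=(a,b,c)$ between them. Let $A_0$ be a witness for $(a,b,c)$ and define
\[B:=\{\cell{1}{1},\cell{1}{L}\}\cup\{\cell{2}{j}:j\text{ even}\}\cup\{\cell{3}{j}:j\text{ odd}\};\]
see Figure~\ref{fig:strips}(a). Since $|B|=L+2=b+c+1$, we have $|A_0\cup B|\leq\lceil\sigma(a+3,b,c)/3\rceil$. It remains to show that $A_0\cup B$ percolates. After $A_0$ has infected $T(a,b,c)$, we continue in four stages.
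\begin{enumerate}
\item Every vertex of rows $2$ and $3$ is in $B$ or has three neighbours in $B$. So these rows become infected.
\item By Observation~\ref{obs:spoke}, the vertices $\cell{1}{1}$ and $\cell{1}{L}$ infect the two spokes in row $0$.
\item Outside column $c$, each vertex of row $1$ now has infected neighbours in rows $0$ and $2$. So the infection runs along row $1$ from both ends towards column $c$. Then $\cell{1}{c}$ is infected by $\cell{1}{c\pm1}$ and $\cell{2}{c}$.
\item The corner $\cell{0}{c}$ is infected by $\cell{0}{c\pm1}$ and $\cell{1}{c}$, and it infects the third spoke.
\end{enumerate}
Every vertex with $x\leq a$, $y=b$ or $z=c$ is now infected. Lemma~\ref{lem:sweep}, with $\varepsilon=(-1,1,1)$, infects the rest.
\end{proof}

The second lemma adds six layers and preserves extendability, so it can be repeated.

\begin{lem}
\label{lem:six}
If $(a,b,c)$ is extendable, $b\equiv c\bmod2$ and $b+c\geq6$, then $(a+6,b,c)$ is extendable.
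\end{lem}

\begin{proof}
This time, take the path which runs from $(b,1)$ to $(1,1)$ and then to $(1,c)$. All of row $0$, apart from its two ends, then lies in $T(a,b,c)$. Note that $L\geq5$. Let $A_0$ be a witness for $(a,b,c)$ and define
\[B:=\{\cell{1}{1},\cell{1}{L},\cell{4}{2},\cell{4}{4}\}\cup\{\cell{i}{j}:i\in\{2,3,5,6\},\ j\neq3,\ i+j\text{ even}\};\]
see Figure~\ref{fig:strips}(b). Each of rows $2,3,5,6$ contains $(L-1)/2$ vertices of $B$. Thus $|B|=2L+2=2(b+c)$ and $|A_0\cup B|\leq\lceil\sigma(a+6,b,c)/3\rceil-1$.

The set $A_0$ infects $T(a,b,c)$. By Observation~\ref{obs:spoke}, the vertices $\cell{1}{1}$ and $\cell{1}{L}$ then infect the two ends of row $0$. We continue in three stages.
\begin{enumerate}
\item Outside column $3$, every vertex of rows $2,3,5,6$ other than $\cell{6}{1}$ and $\cell{6}{L}$ is in $B$ or has three neighbours in $B$. So all of these become infected.
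\item Outside column $3$, each vertex of rows $1$ and $4$ now has infected neighbours in both adjacent rows. So the infection spreads along these rows from the vertices of $B$. In row $1$ it reaches $\cell{1}{2}$ and $\cell{1}{L-1},\dots,\cell{1}{4}$. In row $4$ it reaches $\cell{4}{1}$ and $\cell{4}{5},\dots,\cell{4}{L}$.
\item For $i=1,\dots,6$ in turn, $\cell{i}{3}$ is infected by $\cell{i}{2}$, $\cell{i}{4}$ and $\cell{i-1}{3}$.
\end{enumerate}
Every vertex of $[a+6]\times[b]\times[c]$ with a coordinate equal to $1$ is now infected, except possibly $(1,b,c)$, $\cell{6}{L}=(a+6,1,c)$ and $\cell{6}{1}=(a+6,b,1)$. By Corollary~\ref{cor:faces}, $A_0\cup B$ is a witness for $(a+6,b,c)$.
\end{proof}

We record the perfect triples needed in the next section.

\begin{cor}
\label{cor:tubes}
If $n\geq1$ is odd, or $n\geq6$, then $(n,3,3)$ is perfect.
\end{cor}

\begin{proof}
The number $\sigma(n,3,3)=6n+9$ is divisible by $3$. For odd $n$, optimality follows from Lemmas~\ref{lem:flat} and~\ref{lem:checker} and Corollary~\ref{cor:optimal}. For even $n\geq6$, the triple $(n-3,3,3)$ is extendable by Lemma~\ref{lem:checker}, and Lemma~\ref{lem:three} applies.
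\end{proof}

\section{Recursive Constructions}
\label{sec:recursion}

We now check that the four-block recursion of~\cite{DNR} passes extendability from any one block to the whole grid.

\begin{lem}
\label{lem:blocks}
Suppose that the four triples
\[(a,b,c),\quad(a,b',c'),\quad(a',b,c'),\quad(a',b',c)\]
are optimal, that at least three of them are perfect, and that at least one is extendable. Then $(a+a',b+b',c+c')$ is extendable.
\end{lem}

\begin{proof}
Exchanging primed and unprimed letters in two coordinates permutes the four triples, so we may assume that $(a,b,c)$ is extendable. In particular, $a,b,c\geq2$. Let $T:=T(a+a',b+b',c+c')$.

Call the first coordinate of a vertex \emph{high} if it exceeds $a'$ and \emph{low} otherwise. Do the same for the other two coordinates using $b'$ and $c'$. This cuts the grid into eight blocks. Call a block \emph{odd} or \emph{even} according to its number of high coordinates. The four odd blocks have the dimensions listed in the statement. The block with three high coordinates is $a\times b\times c$, and it meets $T$ in a translate of $T(a,b,c)$.

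Place a witness in that block and a smallest percolating set in each of the other three odd blocks. The four values of $\sigma$ add up to $\sigma(a+a',b+b',c+c')$, and at least three of them are divisible by $3$. So we have used at most $\lceil\sigma(a+a',b+b',c+c')/3\rceil-1$ vertices. They infect every vertex of $T$ that lies in an odd block.

Let $Q$ be an even block and $U:=Q\cap T$. Set $\varepsilon_i=1$ if the $i$th coordinate is low on $Q$, and $\varepsilon_i=-1$ if it is high. For $v\in U$, the point $v+\varepsilon_ie_i$ lies in $Q$ or in an odd block. It also lies in $T$: since $a,b,c\geq2$, raising a low coordinate by one does not make it maximal. By Lemma~\ref{lem:sweep}, $U$ becomes infected. Hence all of $T$ does.
\end{proof}

\begin{cor}
\label{cor:add3}
The triple $(a+3,b+3,c+3)$ is extendable in each of the following cases:
\begin{enumerate}
\item[\normalfont(i)] $(a,b,c)$ is optimal, and its entries are odd and not all equal to $1$;
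\item[\normalfont(ii)] $(a,b,c)$ is extendable, and its entries are at least $6$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:blocks} with $a'=b'=c'=3$. The triples $(a,3,3)$, $(3,b,3)$ and $(3,3,c)$ are perfect by Corollary~\ref{cor:tubes}. In case (i), one of these three is extendable by Lemma~\ref{lem:checker}. In case (ii), $(a,b,c)$ is extendable, and it is optimal by Corollary~\ref{cor:optimal}.
\end{proof}

\begin{prop}
\label{prop:parity}
If $a,b,c$ are all even and at least $6$, or all odd and at least $9$, then $(a,b,c)$ is extendable.
\end{prop}

\begin{proof}
The odd case follows from the even case by Corollary~\ref{cor:add3}(ii), so let $a,b,c\geq6$ be even. Up to order, there are ten possibilities for their residues modulo $6$. Table~\ref{table:ten} lists an extendable triple for each one.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{c|c|l}
residues modulo $6$ & extendable triple & obtained from\\\hline
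$(0,0,0)$ & $(6,6,6)$ & $(3,3,3)$ by adding $3$\\
$(0,0,2)$ & $(6,6,8)$ & $(3,3,5)$ by adding $3$\\
$(0,0,4)$ & $(6,6,10)$ & $(3,3,7)$ by adding $3$\\
$(0,2,2)$ & $(6,8,8)$ & $(3,5,5)$ by adding $3$\\\hline
$(4,4,0)$ & $(4,4,6)$ & $(1,1,3)$ by adding $3$\\
$(4,2,0)$ & $(4,8,6)$ & $(1,5,3)$ by adding $3$\\
$(4,2,2)$ & $(4,8,8)$ & $(1,5,5)$ by adding $3$\\
$(4,2,4)$ & $(4,8,10)$ & $(1,5,7)$ by adding $3$\\\hline
$(4,4,4)$ & $(4,4,4)$ & $(2,2,2)$ by doubling\\
$(2,2,2)$ & $(8,8,8)$ & $(4,4,4)$ by doubling
\end{tabular}
\end{center}
\caption{The ten starting triples.}
\label{table:ten}
\end{table}

The first eight rows are instances of Corollary~\ref{cor:add3}(i). The smaller triple is optimal by Lemma~\ref{lem:checker} and Corollary~\ref{cor:optimal} in the first four rows, and by Lemma~\ref{lem:flat} in the next four. For the last two rows, note that an extendable triple $(n,n,n)$ is perfect, because $\sigma(n,n,n)=3n^2$. Lemma~\ref{lem:blocks}, applied to four copies of it, shows that $(2n,2n,2n)$ is extendable. We apply this twice, starting from $(2,2,2)$.

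After reordering, $(a,b,c)$ is congruent modulo $6$ to a triple $(a_0,b_0,c_0)$ in the middle column. As $a_0,b_0,c_0\leq10$ and $a,b,c\geq6$, the differences $a-a_0$, $b-b_0$ and $c-c_0$ are non-negative multiples of $6$. So we can pass from $(a_0,b_0,c_0)$ to $(a,b,c)$ by repeatedly adding $6$ to one entry. All entries along the way are even and at least $4$, so Lemma~\ref{lem:six} applies at each step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Two of $a,b,c$ have the same parity, say $b\equiv c\bmod2$. If $a$ has this parity too, then $(a,b,c)$ is extendable by Proposition~\ref{prop:parity}, and hence optimal by Corollary~\ref{cor:optimal}. Otherwise, $a-3$, $b$ and $c$ have the same parity and are all at least $8$. Then $(a-3,b,c)$ is extendable by Proposition~\ref{prop:parity}, and $(a,b,c)$ is optimal by Lemma~\ref{lem:three}.
\end{proof}

\section{Conclusion}
\label{sec:concl}

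The last proof gives a little more than Theorem~\ref{thm:main}. It shows that $(a,b,c)$ is optimal whenever $b,c\geq6$ are even and $a\geq6$ is not $7$, and whenever $b,c\geq9$ are odd and $a\geq9$ is not $10$. The first range includes grids with a side of length $6$, such as $6\times8\times10$, which lie below the threshold of $7$ in~\cite{DD}. On the other hand, it does not cover every grid with shortest side between $7$ and $10$. For those we refer to~\cite{DD}.

Dukes, Noel and Romer conjecture that all triples with entries at least $3$ are optimal~\cite[Conjecture~7.2]{DNR}. A positive answer to the following problem would prove this for entries at least $6$, by the argument above.

\begin{prob}
Is $(a,b,c)$ extendable whenever $a,b,c\geq3$ have the same parity?
\end{prob}

By Lemma~\ref{lem:six}, it would be enough to check the triples in $\{3,5,7\}^3$ and $\{4,6,8\}^3$.

\end{document}
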